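# Abreu's theorem on toric Kähler metrics from one matrix identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abreu's theorem describes all invariant compatible complex structures on a compact toric symplectic manifold by potentials on the moment polytope. We give a short, local proof of both directions. We write the complex structure as a Siegel matrix twice: as $Z$ in action-angle coordinates, and as $W$ in Cartesian coordinates at the real points $s$ of a vertex chart. Then $W_{jk}=s_js_kZ_{jk}$. The logarithmic term of the potential, the determinant condition and the boundary regularity of the angle coordinates all follow from this identity.

## 1. Introduction

### 1.1. The theorem

Let $P=\{x\in\mathbb R^n:\ell_r(x)\ge 0,\ r=1,\dots,d\}$ be a Delzant polytope with interior $P^\circ$. Here $\ell_r(x)=\langle x,\mu_r\rangle-\lambda_r$, and the $\mu_r$ are the primitive inward normals to the facets.

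Let $(M,\omega)$ be the associated toric symplectic manifold, with its action of $\mathbb T^n=\mathbb R^n/2\pi\mathbb Z^n$ and its moment map $x:M\to P$. The dense open set $M^\circ=x^{-1}(P^\circ)\cong P^\circ\times\mathbb T^n$ has standard action-angle coordinates $(x,y)$, recalled in §2.1, in which $\omega=\sum dx_j\wedge dy_j$.

An almost complex structure $J$ is *toric* if it is $\mathbb T^n$-invariant, and *compatible* if $\omega(\cdot,J\cdot)$ is a Riemannian metric. A function on $P^\circ$ is *smooth on $P$* if it is the restriction of a smooth function on $\mathbb R^n$. Put
$$g_P=\tfrac12\sum_{r=1}^d\ell_r\log\ell_r .$$
Call a real function $g\in C^\infty(P^\circ)$ *admissible* if

1. $g-g_P$ is smooth on $P$;
2. $G=\operatorname{Hess}g$ is positive definite on $P^\circ$;
3. $\ell_1\cdots\ell_d\det G$ is smooth and strictly positive on $P$.

The function in condition 3 is $1/\delta$ in Abreu's notation.

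**Theorem** (Abreu [A1, Theorem 2.8]).

**(a)** *If $g$ is admissible, then the endomorphism*
$$\begin{pmatrix}0&-G^{-1}\\ G&0\end{pmatrix}\tag{1}$$
*of $TM^\circ$, written in the coordinates $(x,y)$, extends to a compatible toric complex structure $J_g$ on $M$.*

**(b)** *Let $J$ be any compatible toric complex structure on $M$. There are an admissible $g$ and a real function $\kappa$, smooth on $P$, such that $J$ has the form (1) in the action-angle coordinates $(x,\,y+\nabla\kappa(x))$. Both functions are unique up to affine functions. The map $(x,y)\mapsto(x,\,y+\nabla\kappa(x))$ extends to an equivariant symplectomorphism $\Psi_\kappa$ of $M$, and $J=\Psi_\kappa^*J_g$.*

The choice of angle coordinates adapted to $J$ is implicit in [A1]. It cannot be omitted: $\Psi_\kappa^*J_g$ has the form (1) in the original coordinates only when $\kappa$ is affine.

### 1.2. Previous proofs

Guillemin [G] showed that $g_P$ is the potential of the Kähler structure given by Delzant's construction [De]. A short derivation is in [CDG].

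**Abreu's proof** [A1, Appendix] is global. It uses an equivariant biholomorphism between $(M,J)$ and the standard toric variety, the $\partial\bar\partial$-lemma and Guillemin's formula. It then studies a Legendre transform at the boundary. The converse is only indicated.

**Apostolov, Calderbank, Gauduchon and Tønnesen-Friedman** [ACGT, §§1.3–1.4] gave the simplest complete treatment that I know; see also the notes [Ap]. They pointed out that the angle coordinates depend on $J$, and that the resulting coordinate change does not obviously extend to $M$. Their route has three parts.

- They derive first-order boundary conditions for $G^{-1}$, using the symplectic slice theorem and Schwarz's theorem on invariant functions. To obtain Abreu's conditions, one must then invert this matrix, which degenerates on $\partial P$.
- They prove smooth extension by comparison with a reference metric already known to be smooth (their Lemma 2). Guillemin's formula supplies that metric.
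- They extend the change of angle coordinates by using metric completeness and the smoothness of distance-preserving maps (their Lemma 3).

**Fernandes and Mol** [FM] prove a much more general classification, for toric Lagrangian fibrations. It is formulated in terms of elliptic connections and hybrid $b$-metrics with prescribed residues.

**Donaldson** [Do, §2.1.2] described toric complex structures on the open set $M^\circ$ by Siegel matrices; see also [A2]. Our §2.2 reproduces that description. He also remarks that the Hessian metric of an admissible potential extends smoothly to the real locus of $M$ [Do, §2.2.4]. That remark is the precedent for our use of real points.

### 1.3. What is new

The contribution is the proof, specifically the boundary argument in §3. It treats the whole complex Siegel matrix at once and never inverts it. The real part gives Abreu's conditions. The imaginary part gives the smoothness of $\kappa$, so the angle coordinates need no separate argument. For the converse we write down a smooth coframe and holomorphic coordinates.

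The proof uses none of the tools listed above: no classification of toric varieties, $\partial\bar\partial$-lemma, Legendre transform, Guillemin formula, slice theorem, Schwarz theorem or regularity of isometries. It does not use the Newlander–Nirenberg theorem either. Beyond the definition of $M$, linear algebra and calculus, we quote only Whitney's extension theorem, to identify the two usual meanings of "smooth on $P$".

Section 2 is standard material, included with proofs to make the paper self-contained.

## 2. Preliminaries

### 2.1. The manifold and its vertex charts

Let $N$ be the kernel of the homomorphism $\mathbb T^d\to\mathbb T^n$ induced by $e_r\mapsto\mu_r$. By definition [De],
$$M=\{\zeta\in\mathbb C^d:\ \text{there is }x\in P\text{ with }|\zeta_r|^2=2\ell_r(x)\text{ for all }r\}/N .$$
The form $\omega$ is induced by $\frac i2\sum d\zeta_r\wedge d\bar\zeta_r$. On $M^\circ$ the angle coordinate is $y=\sum_r(\arg\zeta_r)\mu_r$.

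Fix a vertex $v$, and number the facets so that $\ell_1,\dots,\ell_n$ vanish at $v$. The matrix $A$ with rows $\mu_1,\dots,\mu_n$ lies in $GL(n,\mathbb Z)$. After replacing $x$ by $(\ell_1,\dots,\ell_n)$ and $y$ by $(A^{T})^{-1}y$, we may assume that $\ell_j=x_j$ for $j\le n$. Put
$$P_v=\{x\in P:\ \ell_r(x)>0\text{ for all }r>n\}.$$
These relatively open sets cover $P$ as $v$ varies.

The group $N$ projects isomorphically onto the last $d-n$ circles of $\mathbb T^d$. So each $N$-orbit over $P_v$ has exactly one point with $\zeta_r>0$ for all $r>n$. The first $n$ coordinates $z=s+it$ of that point identify $x^{-1}(P_v)$ with an invariant open set $U\subset\mathbb C^n$. In this *vertex chart* the torus rotates the coordinates, and
$$z_j=\sqrt{2x_j}\,e^{iy_j},\qquad \omega=\sum ds_j\wedge dt_j .$$
Directly from the definitions,
$$\operatorname{Hess}g_P=\operatorname{diag}\Big(\frac1{2x_j}\Big)+(\text{smooth}),\qquad \ell_1\cdots\ell_d=x_1\cdots x_n\cdot(\text{smooth and positive}),\tag{2}$$
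where the bracketed terms are defined on a neighbourhood of $P_v$.

### 2.2. Siegel matrices

**Lemma 1.** *Let $J$ be a linear complex structure on $\mathbb R^{2n}$, compatible with $\omega=\sum da_j\wedge db_j$. For each $j$ there is exactly one $(1,0)$-form of the shape*
$$\sum_k Z_{jk}\,da_k+i\,db_j .$$
*These forms are a basis of the $(1,0)$-forms. The matrix $Z=G+iK$, with $G$ and $K$ real, is symmetric and depends smoothly on $J$, and $G$ is positive definite. In the coordinates $(a,\,b+Ka)$, the matrix of $J$ is (1).*

We call $Z$ the *Siegel matrix* of $J$ in the coordinates $(a,b)$.

*Proof.* The subspace $L=\{a=0\}$ is Lagrangian, so compatibility gives $L\cap JL=0$. Hence the vectors $\partial/\partial b_j$ are a complex basis of $(\mathbb R^{2n},J)$, and the required forms are $i$ times the dual basis. This proves existence, uniqueness and smooth dependence.

The forms are the components of $G\,da+i\,db'$, where $b'=b+Ka$. Together with their conjugates they are linearly independent, so $G$ is invertible. The statement that they have type $(1,0)$ then says that $J$ has the matrix (1) in the coordinates $(a,b')$.

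In particular $JL=\{b=-Ka\}$. This subspace is Lagrangian, so $K$ is symmetric and $\omega=\sum da_j\wedge db'_j$. The metric therefore has the matrix $\operatorname{diag}(G,G^{-1})$, so $G$ is symmetric and positive definite. ∎

Now let $J$ be a compatible toric almost complex structure on $M^\circ$. Its Siegel matrix $Z=G+iK$ in the coordinates $(x,y)$ depends only on $x$. Its $(1,0)$-forms are spanned by
$$\theta_j=\sum_k Z_{jk}(x)\,dx_k+i\,dy_j .$$
Under the coordinate change in §2.1, $Z$ becomes $(A^{T})^{-1}ZA^{-1}$, exactly as a Hessian does, and $\det G$ is unchanged. Below, $\partial_k$ means $\partial/\partial x_k$.

**Lemma 2.** *If $J$ is integrable, then $Z=\operatorname{Hess}f$ for some smooth $f:P^\circ\to\mathbb C$.*

*Proof.* Integrability implies that
$$d\theta_j=\sum_{l<k}(\partial_lZ_{jk}-\partial_kZ_{jl})\,dx_l\wedge dx_k$$
has no $(0,2)$-part. Since $dx=\frac12G^{-1}(\theta+\bar\theta)$, the $(0,1)$-parts of the $dx_k$ are linearly independent. Hence $\partial_lZ_{jk}=\partial_kZ_{jl}$. As $P^\circ$ is convex, $Z_{jk}=\partial_ku_j$ for some functions $u_j$. As $Z$ is symmetric, $u_j=\partial_jf$ for some $f$. ∎

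### 2.3. Calculus

A smooth function $u$ on an open subset of $\mathbb R^n$ that vanishes on $\{s_k=0\}$ is $s_k$ times a smooth function. Near that hyperplane the quotient is $\int_0^1\frac{\partial u}{\partial s_k}(s_1,\dots,\tau s_k,\dots,s_n)\,d\tau$.

A function $F\in C^\infty(P^\circ)$ is smooth on $P$ if and only if each of its derivatives is bounded. Indeed, bounded derivatives on a convex set are Lipschitz, so they extend continuously to $P$. Taylor's formula along segments then gives the hypotheses of Whitney's extension theorem [W1]. By the mean value theorem it follows that
$$\operatorname{Hess}F\text{ is smooth on }P\ \Longrightarrow\ F\text{ is smooth on }P.\tag{3}$$

In a vertex chart put $U_{\mathbb R}=U\cap\mathbb R^n$. This set is stable under sign changes of the coordinates, and the moment map $x(s)=(s_1^2/2,\dots,s_n^2/2)$ sends it onto $P_v$. If $F$ is a function on $P^\circ$, then $F(x(s))$ is defined on the dense subset of $U_{\mathbb R}$ where all $s_j\neq0$. The next lemma is a form of Whitney's observation on even functions [W2].

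**Lemma 3.** *Let $F\in C^\infty(P^\circ,\mathbb C)$.*

(i) *If $s_kF(x(s))$ extends smoothly to $U_{\mathbb R}$, then so does $F(x(s))$.*

(ii) *If $F(x(s))$ extends smoothly to $U_{\mathbb R}$ in every vertex chart, then $F$ is smooth on $P$.*

*Proof.* (i) The extension is odd in $s_k$. So it vanishes on $\{s_k=0\}$ and can be divided by $s_k$.

(ii) We have $\frac{\partial}{\partial s_k}\big[F(x(s))\big]=s_k\,(\partial_kF)(x(s))$. By (i) and induction, every derivative of $F$, composed with $x(s)$, extends smoothly to $U_{\mathbb R}$. Substituting $s_j=\sqrt{2x_j}$ shows that every derivative of $F$ extends continuously to each $P_v$. Since $P$ is compact, each derivative is bounded. ∎

## 3. The boundary argument

This section does not use integrability.

**Proposition.** *Let $J$ be a compatible toric almost complex structure on $M^\circ$, with Siegel matrix $Z=G+iK$. Then $J$ extends to a compatible toric almost complex structure on $M$ if and only if both of the following hold:*

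(I) *$Z-\operatorname{Hess}g_P$ is smooth on $P$;*

(II) *$\ell_1\cdots\ell_d\det G$ is smooth and strictly positive on $P$.*

*Proof.* In a vertex chart put
$$B=Z-\operatorname{diag}\Big(\frac1{2x_j}\Big).$$

**Necessity.** Suppose that $J$ extends. For $s\in U_{\mathbb R}$, let $W(s)$ be the Siegel matrix of $J$ at the point $z=s$, in the Cartesian coordinates $(s,t)$. By Lemma 1, $W$ is smooth and $\operatorname{Re}W$ is positive definite on all of $U_{\mathbb R}$.

At a real point with all $s_j\ne0$ we have $dx_j=s_j\,ds_j$ and $dy_j=dt_j/s_j$. So
$$s_j\theta_j=\sum_k s_js_kZ_{jk}\,ds_k+i\,dt_j,$$
and uniqueness in Lemma 1 gives
$$\boxed{\,W_{jk}(s)=s_js_k\,Z_{jk}(x(s)).\,}\tag{4}$$

Take real parts and determinants in (4):
$$2^nx_1\cdots x_n\det G=\det\operatorname{Re}W(s).$$
The right side is smooth and positive on $U_{\mathbb R}$. By (2) and Lemma 3(ii), this proves (II).

Next consider a real point with $s_j=0$. The quarter turn $z_j\mapsto iz_j$ fixes this point and preserves $J$. Its $i$-eigenspace on complex covectors is the line spanned by $dz_j$, so $dz_j$ is an eigenvector of $J$. Thus one of the forms
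$$dz_j=ds_j+i\,dt_j,\qquad -d\bar z_j=-ds_j+i\,dt_j$$
has type $(1,0)$. The $j$-th row of $W$ is therefore $\pm e_j$, and the sign is $+$ because $\operatorname{Re}W$ is positive definite.

So $W_{jk}-\delta_{jk}$ vanishes on $\{s_j=0\}$ and can be divided by $s_j$. By (4), the smooth quotient is
$$\frac{W_{jk}(s)-\delta_{jk}}{s_j}=s_k\,B_{jk}(x(s)).$$
Lemma 3(i) now shows that $B_{jk}(x(s))$ extends smoothly to $U_{\mathbb R}$. By (2) and Lemma 3(ii), this proves (I).

**Sufficiency.** Assume (I) and (II). Since $dz_j/z_j=dx_j/(2x_j)+i\,dy_j$, we have
$$\alpha_j:=z_j\theta_j=dz_j+z_j\sum_kB_{jk}(x)\,dx_k .\tag{5}$$
By (I) and (2), the right side is a smooth form on all of $U$. On $M^\circ$ we have $\operatorname{Re}\theta=G\,dx$ and $\operatorname{Im}\theta=dy+K\,dx$, so
$$\bigwedge_{j=1}^n\frac i2\,\alpha_j\wedge\bar\alpha_j=2^nx_1\cdots x_n\det G\ \frac{\omega^n}{n!}.$$
By (II), (2) and continuity, this form vanishes nowhere on $U$. So the $\alpha_j$ and $\bar\alpha_j$ form a coframe, and declaring the $\alpha_j$ to have type $(1,0)$ extends $J$ smoothly to $U$.

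Since $M^\circ$ is dense, the extensions in different charts agree, and the result is toric. For the same reason $\omega(\cdot,J\cdot)$ is symmetric and positive semidefinite. It is nondegenerate because $\omega$ is nondegenerate and $J$ is invertible. Hence it is positive definite. ∎

## 4. Proof of the theorem

**(a)** Let $g$ be admissible. By condition 2, formula (1) defines a compatible toric almost complex structure on $M^\circ$, with Siegel matrix $Z=\operatorname{Hess}g$. Conditions 1 and 3 give (I) and (II). So this structure extends to a compatible toric almost complex structure $J_g$ on $M$.

In a vertex chart, the function $\phi=g-\frac12\sum_{j\le n}x_j\log x_j$ extends smoothly to a neighbourhood of $P_v$, and $\operatorname{Hess}\phi=B$. By (5), the smooth functions
$$w_j=z_j\,e^{\partial_j\phi(x)}$$
satisfy $dw_j=e^{\partial_j\phi}\alpha_j$. They are therefore $J_g$-holomorphic coordinates near every point of $U$. Hence $J_g$ is a complex structure.

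**(b)** By Lemma 2, the Siegel matrix of $J$ is $Z=\operatorname{Hess}(g+i\kappa)$ for some real functions $g,\kappa$ on $P^\circ$. By (I) and (3), both $g-g_P$ and $\kappa$ are smooth on $P$. Lemma 1 gives condition 2, and (II) is condition 3. So $g$ is admissible.

The $(1,0)$-forms of $J$ are spanned by the components of
$$\theta=G\,dx+i\,d\big(y+\nabla\kappa(x)\big).$$
Thus $J$ has the form (1) in the coordinates $(x,\,y+\nabla\kappa)$. Conversely, that property forces $Z=\operatorname{Hess}(g+i\kappa)$, so $g$ and $\kappa$ are unique up to affine functions.

Finally, let $\Psi_\kappa$ move each point $p\in M$ by the torus element $\nabla\kappa(x(p))$ modulo $2\pi\mathbb Z^n$. This map is smooth because $\kappa$ is smooth on $P$. It is equivariant, and its inverse is $\Psi_{-\kappa}$. On $M^\circ$ it is $(x,y)\mapsto(x,\,y+\nabla\kappa)$. There it preserves $\omega$, because $\operatorname{Hess}\kappa$ is symmetric, and it satisfies $\Psi_\kappa^*J_g=J$. Both identities hold on $M$ by density. ∎
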